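\documentclass{article}

\usepackage{hyperref,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{On a product of sparse polynomials plus one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_1,\dots,g_m$ be real polynomials with at most $t$ monomials each. We show that the number of real roots of $g_1\cdots g_m+1$ is not bounded by any polynomial in $m$ and $t$. In two variables, the same holds for the number of vertices of the Newton polygon, which rules out a bound proposed by Koiran, Portier, Tavenas and Thomass\'e. Hence the Real $\tau$-Conjecture and the $\tau$-Conjecture for Newton Polygons fail already for sums of two products. The recent counterexample of Frijio, which we use, has an unbounded number of products. We also prove a quasi-polynomial upper bound on the number of vertices for any sum of products in which every exponent can be formed in only one way.
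\end{abstract}

\section{Introduction}
Multiply $m$ real polynomials, each having at most $t$ monomials. By Descartes' rule of signs, the product has fewer than $2mt$ distinct real roots, whatever its degree. What happens if we add one to the product? The factorization is lost, and Descartes' rule now gives only about $t^m$ roots. One would still expect so small a change to have a moderate effect. We will see that it does not:

\begin{theorem*}
The number of real roots of $g_1\cdots g_m+1$, where each $g_i$ has at most $t$ monomials, can be superpolynomial in $mt$. For bivariate $g_i$, so can the number of vertices of its Newton polygon.
\end{theorem*}

The question comes from algebraic complexity. Koiran's Real $\tau$-Conjecture \cite{Koiran} predicted a polynomial bound on the number of real roots of a sum of $k$ products of sparse polynomials. The $\tau$-Conjecture for Newton Polygons of Koiran, Portier, Tavenas and Thomass\'e \cite{KPTT} made the same prediction for vertices. Both hold for $k=1$. For $k=2$, the bounds in \cite{KPT,KPTT} are exponential in the number of factors, and $g_1\cdots g_m+1$ is singled out as an open problem at the end of \cite{KPTT}.

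Frijio \cite{Frijio} has recently disproved both conjectures. In his example, $k$ tends to infinity. This left open the possibility that the conjectures hold for every fixed $k$, or at least for $k=2$. We show that they fail for $k=2$, even when one of the two products is a constant. The reason is a general reduction, which turns any sum of short products into a single product plus one while keeping its real sign changes, or half of its vertices.

\section{Statement and discussion of main results}
A polynomial is \emph{$t$-sparse} if it has at most $t$ monomials. A \emph{$(k,r,t)$-expression} for $f$ is an identity
\begin{equation}\label{eq:expr}
f=\sum_{i=1}^k\prod_{j=1}^r f_{i,j}\,,\qquad\text{where every $f_{i,j}$ is $t$-sparse}.
\end{equation}
For $f(x,y)\neq0$, let $\supp(f)\subseteq\Z^2$ be the set of exponents of its monomials. The Newton polygon of $f$ is the convex hull of $\supp(f)$, and $V(f)$ denotes its number of vertices. For a non-zero real univariate $f$, let $S(f)$ be the number of real roots at which $f$ changes sign.

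\begin{theorem}\label{thm:main}
There is a constant $c>0$, and there are pairs $(m,t)$ with $s:=mt$ arbitrarily large, for which the following hold.
\begin{enumerate}
\item[(i)] There are $t$-sparse $g_1,\dots,g_m\in\R[x,y]$ with
$V(g_1\cdots g_m+1)\geq s^{c(\log\log s)^{1/4}}$.
\item[(ii)] There are $t$-sparse $g_1,\dots,g_m\in\Q[x]$ with
$S(g_1\cdots g_m+1)\geq s^{c(\log\log s)^{1/4}}$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section \ref{sec:lower}. It rests on the following reduction, in which the sparsity of the new factors does not depend on $k$.

\begin{theorem}\label{thm:red}
Let $f\neq0$ have a $(k,r,t)$-expression over $\R$. Put $m:=kr2^r$ and $T:=(rt+1)^2$.
\begin{enumerate}
\item[(i)] If $f$ is bivariate, there are $T$-sparse $g_1,\dots,g_m\in\R[x,y]$ with $V(g_1\cdots g_m+1)\geq V(f)/2$.
\item[(ii)] If $f$ is univariate, there are $T$-sparse $g_1,\dots,g_m\in\Q[x]$ with $S(g_1\cdots g_m+1)\geq S(f)$.
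\end{enumerate}
\end{theorem}

We obtain a sum as the lowest-order term of a product of factors close to $1$. This idea is due to Kumar \cite{Kumar}, who used it to approximate polynomials by depth-three circuits of top fan-in two. We need an exact statement over the reals. It is available because both $V$ and $S$ survive suitable perturbations.

Theorem \ref{thm:red} will be applied to the following example. It is Theorem 1.1 of \cite{Frijio}; the bound on $r$ is established in Section 5 of that paper.

\begin{theorem}[Frijio]\label{thm:frijio}
For every sufficiently large $n$ there is an integer $H\geq0$ such that
\[ G_n(x,y):=y^H\sum_{a=0}^{2^n-1}(-1)^ax^ay^{a^2} \]
has a $(k,r,t)$-expression over $\Q$ with $r\leq\log n$ and $\log(krt)=O(n/(\log n)^{1/4})$.
\end{theorem}

In the opposite direction, we give an upper bound that holds for every $k$. Given (\ref{eq:expr}), let $A_j:=\bigcup_i\supp(f_{i,j})$. Call the expression \emph{direct} if the sums $p_1+\dots+p_r$ with $p_j\in A_j$ are pairwise distinct. A direct expression can still have arbitrary cancellations between its $k$ products.

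\begin{theorem}\label{thm:upper}
If $f(x,y)\neq0$ has a direct $(k,r,t)$-expression over some field, then
\[V(f)\leq 2krt\,(2k^3)^{\lceil\log r\rceil}\,.\]
\end{theorem}

Section \ref{sec:upper} proves this in a more general form, which extends Gusfield's bound for parametric shortest paths \cite{Gusfield} to computations with cancellation. With the parameters of Theorem \ref{thm:frijio}, the bound is $2^{o(n)}$. So no expression for $G_n$ with those parameters is direct.

Two weaker possibilities raised in \cite{KPTT} are not decided here. One is a bound of $2^{O(m)}t^{O(1)}$ on $V(g_1\cdots g_m+1)$, and the other is a linear bound when $m=2$.

\paragraph{An application to the permanent}
It is shown in \cite{KPTT} that a much weaker estimate than the conjectured one implies that the permanent has no polynomial-size arithmetic circuits. It suffices to have $V(f)\leq 2^{(r+\log kt)^c}$, for some $c<2$, whenever $krt$ is large. Theorem \ref{thm:frijio} does not contradict this, and Theorem \ref{thm:upper} confirms it for direct expressions. In general, it would follow from a bound for a single product plus one.

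\begin{cor}\label{cor:perm}
Let $c\geq1$. Assume that every non-zero polynomial $g_1\cdots g_m+1$ with $T$-sparse $g_i\in\Q[x]$ has at most $2^{O((\log 2mT)^c)}$ distinct real roots. Then every non-zero $f\in\C[x,y]$ with a $(k,r,t)$-expression satisfies $V(f)\leq2^{O((r+\log kt)^c)}$. If $c<2$, the permanent therefore has no polynomial-size arithmetic circuits over $\C$.
\end{cor}

\begin{proof}
We use a theorem of Hrube\v{s} \cite[Theorem 3]{Hrubes}: there is $a\in\C\setminus\{0\}$ such that the polynomial $p(x)$, obtained from $f(x,a)$ by taking real parts of the coefficients, is non-zero and has $R=\Omega(V(f))$ distinct real roots. Splitting each $f_{i,j}(x,a)$ into its real and imaginary part gives a $(k2^r,r,t)$-expression for $p$ over $\R$.

Let $\delta>0$ be small. A root of $p$ of odd multiplicity yields a nearby sign change of both $p+\delta$ and $p-\delta$. A root of even multiplicity yields two sign changes of one of them. Hence one of $p\pm\delta$ has at least $R$ sign changes, and it has a $(k2^r+1,r,t)$-expression. Apply Theorem \ref{thm:red}(ii) to it. Since $\log 2mT=O(r+\log kt)$, the assumption gives the required bound on $R$. For the last claim, the implied constant is absorbed by slightly increasing $c$.
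\end{proof}

\paragraph{Some notation}
We write $[r]$ for $\{1,\dots,r\}$. Logarithms are binary. For $\lambda\in\R$ and $p=(p_1,p_2)$, put $\ell_\lambda(p):=\lambda p_1+p_2$. A \emph{lower vertex} of $f$ is a point that is the unique minimizer of some $\ell_\lambda$ on $\supp(f)$. An \emph{upper vertex} is a unique maximizer. Every vertex is exposed by an open set of directions, so it is lower or upper.

\section{From a sum of products to a single product}\label{sec:lower}
We start with an identity that involves an auxiliary variable $z$.

\begin{lemma}\label{lem:id}
Let $f$ have a $(k,r,t)$-expression over $\R$, and let $m,T$ be as in Theorem \ref{thm:red}. Then there are real polynomials $g_1,\dots,g_m,h$, in the variables of $f$ and a new variable $z$, such that every $g_l$ is $T$-sparse and
\begin{equation}\label{eq:id}
g_1\cdots g_m+1=-(r-1)!\,z^r\,(f+zh)\,.
\end{equation}
\end{lemma}

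\begin{proof}
Fix $i\in[k]$. For $J\subseteq[r]$, put $\phi_J:=\sum_{j\in J}f_{i,j}$ and $e_J:=(-1)^{r-|J|}$. Expand $\sum_Je_J\phi_J^d$, treating $f_{i,1},\dots,f_{i,r}$ as indeterminates. By inclusion and exclusion, only the terms that contain all $r$ of them survive. Hence
\[
\sum_{J\subseteq[r]}e_J\phi_J^d=
\begin{cases}0\,,&1\leq d<r\,,\\ r!\prod_{j=1}^rf_{i,j}\,,&d=r\,.\end{cases}
\]
In the ring of formal power series in $z$, this gives
\begin{equation}\label{eq:series}
\prod_{J\subseteq[r]}(1-z\phi_J)^{-e_J}
=\exp\Big(\sum_{d\geq1}\frac{z^d}{d}\sum_{J}e_J\phi_J^d\Big)
\equiv1+(r-1)!\,z^r\prod_{j=1}^rf_{i,j}\pmod{z^{r+1}}\,.
\end{equation}

We now remove the negative powers. With $u:=z\phi_J$, we have
\[(1-u)^{-1}\equiv1+u+\dots+u^r\pmod{z^{r+1}}\,.\]
The right-hand side need not be sparse. However, as a real polynomial in $u$, it is a product of at most $r$ real factors of degree at most two. Since $u$ is $rt$-sparse, each such factor has at most $1+rt+(rt)^2\leq T$ monomials. So, modulo $z^{r+1}$, the left-hand side of (\ref{eq:series}) is a product of at most $r2^r$ real $T$-sparse polynomials.

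Multiply these products over all $i\in[k]$, and pad with factors equal to $1$ so that there are exactly $m$ factors. As $2r\geq r+1$, the result is congruent to $1+(r-1)!\,z^rf$ modulo $z^{r+1}$. Changing the sign of one factor gives (\ref{eq:id}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:red}}]
(i) We may assume that at least half of the vertices of $f$ are lower. Otherwise, replace every $f_{i,j}(x,y)$ by $y^Df_{i,j}(x,y^{-1})$, with the same large $D$ for all $i,j$. This reflects and translates the Newton polygon of $f$, and keeps $k,r,t$.

Substitute $z:=y^N$ in (\ref{eq:id}). The factors remain $T$-sparse. Up to a non-zero constant and a power of $y$, the polynomial $g_1\cdots g_m+1$ becomes
\[ f_N:=f(x,y)+y^Nh(x,y,y^N)\,.\]
Let $d\geq0$ bound the degree of $h(x,y,z)$ in $x$; it does not depend on $N$. Let $p$ be a lower vertex of $f$, exposed by $\ell_\lambda$. Every exponent $q$ of $y^Nh(x,y,y^N)$ satisfies $\ell_\lambda(q)\geq N-|\lambda|d$. For large $N$ this exceeds $\ell_\lambda(p)$, so $p$ belongs to $\supp(f_N)$ and is the unique minimizer of $\ell_\lambda$ on it. There are finitely many lower vertices, so one $N$ serves for all of them. Hence $V(f_N)\geq V(f)/2$.

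(ii) Choose real points $x_0<\dots<x_{S(f)}$ at which $f$ takes non-zero values of alternating signs. Substitute $z:=\epsilon$ in (\ref{eq:id}). If $\epsilon>0$ is small enough, then $f(x)+\epsilon h(x,\epsilon)$ has the same sign as $f(x)$ at each of these points. So the signs of $g_1\cdots g_m+1$ alternate on them. These are finitely many strict inequalities. They persist when the non-zero coefficients of the $g_l$ are replaced by sufficiently close rationals.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Take $G_n$ and $k,r,t$ from Theorem \ref{thm:frijio}. We recall from \cite{Frijio} why $G_n$ has many vertices and real roots. Its support lies on a parabola, so $V(G_n)=2^n$. Furthermore, for $0\leq j<2^n$,
\[ G_n(16^j,1/4)=4^{j^2-H}\sum_{a=0}^{2^n-1}(-1)^a4^{-(a-j)^2}\,.\]
Since $2\sum_{d\geq1}4^{-d^2}<1$, the sign of this number is $(-1)^j$. Hence $S(G_n(x,1/4))\geq2^n-1$.

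Apply the two parts of Theorem \ref{thm:red} to $G_n(x,y)$ and to $G_n(x,1/4)$, respectively. We obtain products of $m=kr2^r$ factors of sparsity $T=(rt+1)^2$. After adding one, they have at least $2^{n-1}$ vertices and at least $2^{n-1}$ sign changes, respectively. Put $s:=mT$. Because $r\leq\log n$, there is a constant $C$ with
\[\log s\leq Cn/(\log n)^{1/4}\,.\]
For large $n$, this implies $\log\log s\leq\log n$, and so
\[ n-1\geq\frac n2\geq\frac1{2C}\,\log s\,(\log\log s)^{1/4}\,.\]
Thus the pair $(m,T)$ satisfies (i) and (ii) with $c=1/(2C)$. Finally, counting monomials gives $2^{n-1}\leq T^m+1$, so $s$ tends to infinity with $n$.
\end{proof}

\section{An upper bound for direct expressions}\label{sec:upper}
Let $\mathcal A$ be an associative algebra of dimension $k$ over a field $K$. We consider polynomials $F(x,y)$ with coefficients in $\mathcal A$, and write $[F]_p$ for the coefficient at $p\in\Z^2$.

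\begin{theorem}\label{thm:alg}
Let $F_1,\dots,F_r$ be polynomials with coefficients in $\mathcal A$ and supports $A_1,\dots,A_r$. Assume that the sums $p_1+\dots+p_r$ with $p_j\in A_j$ are pairwise distinct. Let $f\neq0$ be obtained by applying a linear map $\pi:\mathcal A\to K$ to the coefficients of $F_1\cdots F_r$. Then
\[V(f)\leq2\,(2k^3)^{\lceil\log r\rceil}\sum_{j=1}^r|A_j|\,.\]
\end{theorem}

Theorem \ref{thm:upper} is the case $\mathcal A=K^k$, where $F_j=(f_{1,j},\dots,f_{k,j})$ and $\pi$ is the sum of coordinates. Here $|A_j|\leq kt$.

As in Gusfield's argument \cite{Gusfield}, we split the product into two halves. Because of cancellations, it is not enough to follow the lowest monomial of each half. We follow instead a least-weight basis of its coefficients, a device used for identity testing by Agrawal, Gurjar, Korwar and Saxena \cite{AGKS}.

Call $\lambda$ \emph{regular} if $\ell_\lambda$ is injective on $A_1+\dots+A_r$. All but finitely many $\lambda$ are regular. Let $F=F_iF_{i+1}\cdots F_j$ be a product of consecutive factors. A translate of $\supp(F)$ lies in $A_1+\dots+A_r$, so $\ell_\lambda$ is injective on $\supp(F)$ for regular $\lambda$. For such $\lambda$, define
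\[ B_\lambda(F):=\big\{p:\ [F]_p\notin\operatorname{span}\{[F]_q:\ \ell_\lambda(q)<\ell_\lambda(p)\}\big\}\,,\]
and let $B(F)$ be the union of these sets over all regular $\lambda$. The set $B_\lambda(F)$ indexes the basis that the greedy algorithm selects from the coefficients of $F$. In particular, $|B_\lambda(F)|\leq k$.

The next lemma is a standard estimate in parametric matroid optimization (see \cite{Eppstein} for sharper ones). We include the proof.

\begin{lemma}\label{lem:changes}
As $\lambda$ increases through the regular values, $B_\lambda(F)$ changes at most $k|B(F)|$ times.
\end{lemma}

\begin{proof}
Deleting vectors that the greedy algorithm rejects does not affect its output. So $B_\lambda(F)$ is also the greedy basis of the vectors indexed by $B(F)$. For $p\in B(F)$, let $\rho(p)$ be the number of $q\in B(F)$ with $q_1\leq p_1$. Extend $\rho$ and $\ell_\lambda$ additively to subsets of $B(F)$.

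A change can occur only at a non-regular value $\mu$. Let $B^-$ and $B^+$ be the bases just before and just after $\mu$, and assume $B^-\neq B^+$. Distinct points with the same value of $\ell_\mu$ have distinct first coordinates. Hence, for small $\epsilon>0$, the weights $\ell_\mu\pm\epsilon\rho$ are injective on $B(F)$ and order it in the same way as $\ell_{\mu\pm\epsilon}$. For injective weights, the greedy basis is the unique basis of least weight. Therefore
\begin{align*}
\ell_\mu(B^+)+\epsilon\rho(B^+)&<\ell_\mu(B^-)+\epsilon\rho(B^-)\,,\\
\ell_\mu(B^-)-\epsilon\rho(B^-)&<\ell_\mu(B^+)-\epsilon\rho(B^+)\,.
\end{align*}
Adding the two inequalities gives $\rho(B^+)<\rho(B^-)$. So the integer $\rho(B_\lambda(F))$, which lies between $0$ and $k|B(F)|$, decreases at every change.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $F=F_i\cdots F_j$ and $G=F_{j+1}\cdots F_l$. Then
\[|B(FG)|\leq2k^3\big(|B(F)|+|B(G)|\big)\,.\]
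\end{lemma}

\begin{proof}
We may assume that $F,G\neq0$. Since the sums are distinct, $[FG]_{p+q}=[F]_p[G]_q$ for all $p\in\supp(F)$ and $q\in\supp(G)$. Suppose that $p\notin B_\lambda(F)$. Then $[F]_p=\sum c_{p'}[F]_{p'}$, where $p'$ ranges over the points of $\supp(F)$ with $\ell_\lambda(p')<\ell_\lambda(p)$. Multiplying by $[G]_q$ gives
\[ [FG]_{p+q}=\sum c_{p'}[FG]_{p'+q}\,,\]
and so $p+q\notin B_\lambda(FG)$. The same argument applies to $q$. Hence
\[B_\lambda(FG)\subseteq B_\lambda(F)+B_\lambda(G)\,.\]
By Lemma \ref{lem:changes}, the pair $(B_\lambda(F),B_\lambda(G))$ takes at most
\[1+k\big(|B(F)|+|B(G)|\big)\leq2k\big(|B(F)|+|B(G)|\big)\]
values. Each of them contributes at most $k^2$ points to $B(FG)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:alg}}]
Put $F:=F_1\cdots F_r$. We have $B(F_j)\subseteq A_j$. Applying Lemma \ref{lem:prod} along a binary tree of depth $\lceil\log r\rceil$ gives
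\[|B(F)|\leq(2k^3)^{\lceil\log r\rceil}\sum_{j=1}^r|A_j|\,.\]
Let $p$ be a lower vertex of $f$. It is exposed by an open interval of values $\lambda$, and hence by a regular one. Then $\pi([F]_p)\neq0$, whereas $\pi([F]_q)=0$ whenever $\ell_\lambda(q)<\ell_\lambda(p)$. It follows that $p\in B_\lambda(F)$, so $f$ has at most $|B(F)|$ lower vertices. Reflecting the second coordinate of all exponents gives the same bound for the upper vertices.
\end{proof}

\end{document}
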